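\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bfv}{{\bf v}}
\newcommand{\bfw}{{\bf w}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bfF}{{\bf F}}
\newcommand{\bfG}{{\bf G}}
\newcommand{\bfH}{{\bf H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\cal A}}
\newcommand{\N}{{\cal N}}
\newcommand{\CC}{{\cal C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf A Short Construction of the Singular Curve\\ Emerging in a 2D Pressureless Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} For generic analytic initial data, Bressan, Chen and Huang showed that a solution to the 2-dimensional pressureless gas equations can be continued past the first blow-up time, with mass concentrating on a curve. We give a short, self-contained proof of this theorem. Our unknown is the family of arcs, in the plane of initial positions, which collapse to the points of the singular curve. These arcs are analytic across the singularity, and satisfy a single integro-differential equation. After a rescaling, the linearized equation is diagonal on monomials and the implicit function theorem applies. No asymptotic expansion of the density and no existence theorem for singular PDEs is needed. The construction also shows that the curve is admissible, and that mass and momentum are conserved across its endpoints.

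\section{Introduction}
\label{s:1}

The density $\rho$ and the velocity $\bfv$ of a pressureless gas in the plane are governed by
\begin{equation}\label{SP}
\left\{\begin{array}{rl}
\partial_t\rho+\hbox{div}(\rho\bfv)&=~0,\\[1mm]
\partial_t(\rho\bfv)+\hbox{div}(\rho\bfv\otimes\bfv)&=~0,
\end{array}\right.
\end{equation}
\begin{equation}\label{ic}
\rho(0,x)~=~\bar\rho(x),\qquad\bfv(0,x)~=~\bfw(x).
\end{equation}
Until they collide, particles travel on the straight lines $t\mapsto\Phi^t(x)\doteq x+t\bfw(x)$, and
\begin{equation}\label{char}
\bfv\bigl(t,\Phi^t(x)\bigr)~=~\bfw(x),\qquad\qquad
\rho\bigl(t,\Phi^t(x)\bigr)~=~\frac{\bar\rho(x)}{\det\bigl(I+tD\bfw(x)\bigr)}\,.
\end{equation}
After the determinant has vanished, one expects mass to accumulate on a curve. Since the equations for such a curve are not hyperbolic \cite{BCH}, it is natural to work with analytic data. As in \cite{BCH2}, we take $\bar\rho,\bfw$ analytic on an open set $V\subset\R^2$, and assume:
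\begin{itemize}
\item[{\bf (A1)}] {\it Throughout $V$ one has $\bar\rho>0$, and $D\bfw$ has real eigenvalues $\lambda_1<\lambda_2$.}
\item[{\bf (A2)}] {\it The function $\lambda_1$ has a negative minimum at a point $x_0\in V$, and $D^2\lambda_1(x_0)$ is positive definite.}
\end{itemize}
The blow-up time $\tau(x)\doteq-1/\lambda_1(x)$ then has a nondegenerate minimum $t_0\doteq\tau(x_0)$.

The main theorem of Bressan, Chen and Huang \cite[Theorem~5.1]{BCH2} states that the solution can be continued beyond $t_0$ as a piecewise analytic solution, containing a curve $\gamma^t$ of positive mass. In their proof, the three characteristics through a point near the singularity are resolved by a Newton--Kantorovich iteration. This gives expansions for the velocity and for the unbounded density on the two sides of $\gamma^t$. The equations of the curve are then reduced to a singular $5\times5$ system. After its initial values and characteristic exponents have been computed, this is solved by a theorem on systems of Briot--Bouquet type \cite{BG,Li}. The recent 3-dimensional extension \cite{CEH} follows the same scheme.

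The purpose of this note is to give a simpler proof. The particles which end up at one point of $\gamma^t$ initially lie on an arc, and we take these arcs as the unknown. There are two advantages. The unbounded densities disappear from the equations, because mass is measured at time $t=0$. Moreover, the particles arriving from the left and from the right form the two halves of one analytic arc, and the fact that they meet follows from a parity argument. Thus $\Phi^t$ never has to be inverted at a degenerate point. The only tool beyond calculus is the implicit function theorem in Banach spaces.

In Section~\ref{s:2} we recall the balance laws on a singular curve and write the equation for the arcs. Section~\ref{s:3} treats a 1-dimensional model, whose linearization is inverted explicitly. In Section~\ref{s:4} the 2-dimensional equation is solved as a perturbation of this model. The main theorem is stated and proved in Section~\ref{s:5}.

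Several ingredients come from earlier work. In one space dimension, the rule that a cluster moves with the mean initial velocity of its particles underlies \cite{ERS}; for multidimensional Lagrangian formulations see \cite{Der,Sever}. Closest to our approach is the paper of Rykov \cite{Ry}. For a 2-dimensional front issuing from a jump in the data, he expressed mass and momentum as integrals over initial positions, and used a flow map like (\ref{Y}) below. Our equation (\ref{arc}) is a version of his formulas, with the two sides joined in one arc. The curve $\gamma^*$ and the coordinates $\chi$ in Section~\ref{s:4} are taken from \cite{BCH2}, where parity in the square root of time is also exploited; no result of that paper is used. Solving differential equations by a rescaling and the implicit function theorem is an idea of Robbin \cite{Rob}, adapted to the Cauchy--Kovalevskaya theorem by Chaperon \cite{Cha}. The norm (\ref{norm}) is a form of the classical method of majorants, see \cite{Gar,Wag}.

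\section{Equations for a singular curve}
\label{s:2}

Let $\zeta\mapsto y(t,\zeta)$ be a singular curve, parameterized so that its particles have velocity $y_t$, and carrying the mass $\eta(t,\zeta)\,d\zeta$. Call $\rho^+,\bfv^+$ and $\rho^-,\bfv^-$ the states of the gas on its right and on its left. With the notation ${\bf u}\times\bfv=u_1v_2-u_2v_1$, the balance of mass and momentum \cite{BCH,BCH2} reads
\begin{equation}\label{RH}
\eta_t\,=\,J^++J^-,\qquad(\eta y_t)_t\,=\,J^+\bfv^++J^-\bfv^-,\qquad
J^\pm\,\doteq\,\pm\rho^\pm\,(y_t-\bfv^\pm)\times y_\zeta\,.
\end{equation}
The curve is {\it admissible} if $J^\pm\geq0$, that is, if it absorbs particles from both sides.

We shall obtain (\ref{RH}) as a consequence of a different equation, which we now motivate. Let $\theta(\zeta)$ be the time when the point with label $\zeta$ appears on the curve. Call $X(s,\zeta)$ and $X(-s,\zeta)$ the initial positions of the two particles which hit this point at time
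$$T(s,\zeta)~\doteq~\theta(\zeta)+s^2.$$
At that time the point has absorbed the arc $\{X(\sigma,\zeta)\,;~|\sigma|\leq|s|\}$. Its velocity should therefore be the average
\begin{equation}\label{mean}
\ov\bfw(s,\zeta)~\doteq~\frac{\int_{-s}^s\bfw\bigl(X(\sigma,\zeta)\bigr)\,\mu(\sigma,\zeta)\,d\sigma}{\int_{-s}^s\mu(\sigma,\zeta)\,d\sigma}\,,
\qquad\qquad\mu~\doteq~\bar\rho(X)\det DX.
\end{equation}
Since its position is $X+T\bfw(X)$, we are led to the equation
\begin{equation}\label{arc}
\partial_s\bigl[X+T\,\bfw(X)\bigr]~=~T_s\,\ov\bfw\,.
\end{equation}
Observe that $T_s\ov\bfw=2s\ov\bfw$ is odd in $s$. Hence, for any solution of (\ref{arc}), the function $X+T\bfw(X)$ is even in $s$. In other words, the particles starting at $X(\pm s,\zeta)$ automatically meet at time $T$.

\section{A model problem in one space dimension}
\label{s:3}

We first fix a function space. Let $\A$ be the Banach space of real power series $f=\sum_{k,j\geq0}f_{kj}s^k\zeta^j$ with
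\begin{equation}\label{norm}
\|f\|~\doteq~\sum_{k,j\geq0}|f_{kj}|\,\frac{k!\,j!}{(k+j)!}~<~\infty.
\end{equation}
The weights are chosen so that one integration in $s$ compensates for one derivative in $\zeta$.

\begin{lemma}\label{l:31}
\begin{itemize}
\item[(i)] One has $\|fg\|\leq\|f\|\,\|g\|$. Every $f\in\A$ is analytic for $|s|+|\zeta|<1$, where $|f(s,\zeta)|\leq\|f\|$.
\item[(ii)] For $c\in\{-1,0\}$ and every integer $n\geq0$, the following operators are bounded on $\A$:
$$f~\mapsto~\int_c^1z^nf(zs,\zeta)\,dz,\qquad\qquad f~\mapsto~Kf\,\doteq\,\partial_\zeta\int_0^sf(\sigma,\zeta)\,d\sigma.$$
\item[(iii)] If $\Psi$ is analytic near a point $\bar c\in\R^n$, then $(f_1,\ldots,f_n)\mapsto\Psi(f_1,\ldots,f_n)$ is a $\CC^1$ map from a neighborhood of the constant $\bar c$ in $\A^n$ into $\A$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Part (i) follows from
$$\binom{k+j}{k}\binom{k'+j'}{k'}\,\leq\,\binom{k+j+k'+j'}{k+k'},\qquad\quad
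\binom{k+j}{k}|s|^k|\zeta|^j\,\leq\,\bigl(|s|+|\zeta|\bigr)^{k+j}.$$
The first operator in (ii) multiplies $s^k\zeta^j$ by a number of modulus $\leq2$. The second maps $s^k\zeta^j$ to zero if $j=0$, and otherwise to $\frac{j}{k+1}s^{k+1}\zeta^{j-1}$, which has the same norm. Finally, by (i) the Taylor series of $\Psi$ and its termwise derivative converge in norm, uniformly for $\|f_i-\bar c_i\|$ small. This gives (iii). \eop

In particular, when $m\in\A$ is close to a positive constant, the quotient
\begin{equation}\label{br}
\langle f\rangle_m~\doteq~\frac{\int_{-1}^1z\,f(zs,\zeta)\,m(zs,\zeta)\,dz}{\int_{-1}^1m(zs,\zeta)\,dz}~\in~\A
\end{equation}
is a $\CC^1$ function of $(f,m)$. Note that $s\langle f\rangle_m$ is the average of $\sigma f(\sigma,\zeta)$ over $\sigma\in[-s,s]$, with weight $m$.

To find the model problem, consider (\ref{arc}) in one space dimension, with $\bar\rho=1$, $w(x)=-x+x^3$ and $\theta=1$. Its terms of lowest order in $(s,X)$ are
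$$(3X^2-s^2)X_s~=~2s\,(X-\ov X),$$
where $\ov X$ is the average of $X$ over $[-s,s]$ with weight $X_s$. Setting $X_s=p$, $X=s\alpha$, and dividing by $s^2$, we obtain $\N(p)=0$, where
\begin{equation}\label{N}
\N(p)~\doteq~(3\alpha^2-1)\,p-2\bigl(\alpha-\langle\alpha\rangle_p\bigr),\qquad\qquad\alpha~\doteq~\int_0^1p(zs,\zeta)\,dz.
\end{equation}
We regard $\N$ as a map from a neighborhood of $1\in\A$ into $\A$.

\begin{lemma}\label{l:32}
One has $\N(1)=0$, and the differential $D\N(1)$ is an isomorphism of $\A$.
\end{lemma}

\noindent{\bf Proof.} Since $XX_s=(X^2/2)_s$, the average of $X=s\alpha$ with weight $p=X_s$ equals $\frac12\bigl(X(s,\zeta)+X(-s,\zeta)\bigr)$. Therefore
$$\N(p)~=~(3\alpha^2-1)\,p-\alpha(s,\zeta)-\alpha(-s,\zeta).$$
If $p=1$, then $\alpha=1$ and $\N(p)=0$. The linear map $p\mapsto\alpha$ divides $s^k\zeta^j$ by $k+1$. Hence $D\N(1)$ multiplies $s^k\zeta^j$ by
$$2+\frac{5-(-1)^k}{k+1}~\in~[2,6].$$
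By (\ref{norm}), it has a bounded inverse. \eop

\section{Construction of the arcs in 2D}
\label{s:4}

By a translation, a Galilean transformation, and a linear change of coordinates with determinant 1, we can assume
\begin{equation}\label{nor}
x_0=0,\qquad\bfw(0)=0,\qquad D\bfw(0)=\hbox{diag}\bigl(\lambda_1(0),\lambda_2(0)\bigr).
\end{equation}
Near the origin, let $r_1(x)$ be an analytic eigenvector of $D\bfw(x)$ for the simple eigenvalue $\lambda_1(x)$. After multiplying it by a constant, $r_1(0)$ is a positive multiple of $(1,0)$ and $D^2\tau(0)\bigl(r_1(0),r_1(0)\bigr)=6$. Since $\nabla\tau(0)=0$, the function $\nabla\tau\cdot r_1$ vanishes at the origin, with positive $x_1$-derivative. Its zero set is thus an analytic curve $\zeta\mapsto\gamma^*(\zeta)$, which we parameterize by $\zeta=x_2$. We set
$$\theta(\zeta)~\doteq~\tau\bigl(\gamma^*(\zeta)\bigr),\qquad\hbox{so that}\qquad\theta(0)=t_0,\quad\theta'(0)=0,\quad\theta''(0)>0.$$

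\begin{lemma}\label{l:41}
Near $(s,\zeta)=(0,0)$, the equation (\ref{arc}) has an analytic solution $X$ such that $X_s(0,0)$ is a positive multiple of $(1,0)$, and
\begin{equation}\label{Xp}
X(0,\zeta)~=~\gamma^*(\zeta),\qquad\qquad\tau\bigl(X(s,\zeta)\bigr)~\geq~T(s,\zeta)+s^2.
\end{equation}
In particular, $\det DX(0,0)>0$.
\end{lemma}

\noindent{\bf Proof. 1.} Define analytic coordinates $x=\chi(a,b)$ by solving $\chi_a=r_1(\chi)$, $\chi(0,b)=\gamma^*(b)$. Set
$$W~\doteq~\bfw\circ\chi,\qquad\qquad R~\doteq~(\bar\rho\circ\chi)\det D\chi~>~0.$$
By the choice of $r_1$ and $\gamma^*$, and by Taylor's formula, there are functions $g,h,\bfG,\bfH$, analytic near the origin, such that
\begin{equation}\label{tay}
\begin{array}{rll}
\tau\bigl(\chi(a,b)\bigr)-\theta(c)&=~a^2g(a,b)+(b-c)\,h(b,c),\qquad&g(0)=3,\\[2mm]
W(a,b)-W(0,c)&=~a\,\bfG(a,b)+(b-c)\,\bfH(b,c),\qquad&\bfG(0)=W_a(0).
\end{array}
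\end{equation}
From $W_a=\lambda_1\chi_a$ we get $\chi_a=-\tau W_a$. Hence, for $X=\chi(a,b)$, the equation (\ref{arc}) becomes
\begin{equation}\label{ab}
(T-\tau)\,a_s\,W_a+b_s\,(\chi_b+TW_b)+T_s\,(W-\ov\bfw)~=~0.
\end{equation}
Since $1+t_0\lambda_2(0)>1+t_0\lambda_1(0)=0$, a basis of $\R^2$ is given by the two vectors
\begin{equation}\label{basis}
W_a(0)\,=\,\lambda_1(0)\,r_1(0),\qquad\qquad\bff\,\doteq\,(\chi_b+t_0W_b)(0)\,=\,\bigl(0,\,1+t_0\lambda_2(0)\bigr).
\end{equation}

\step{2} The form of (\ref{ab}) is not affected by a dilation of $(s,\zeta)$. In the rest of this proof we thus write $T=\theta(\ve\zeta)+\ve^2s^2$, and seek $X(\ve s,\ve\zeta)=\chi(a,b)$ with
\begin{equation}\label{ans}
a\,=\,\ve\int_0^sp\,d\sigma\,=\,\ve s\alpha,\qquad\qquad
b\,=\,\ve\zeta+\ve^3\int_0^s\sigma^2q\,d\sigma\,=\,\ve\zeta+\ve^3s^3\beta.
\end{equation}
The unknowns are $p,q\in\A$, while $\alpha$ is as in (\ref{N}) and $\beta\doteq\int_0^1z^2q(zs,\zeta)\,dz$. The weight $\mu(\ve s,\ve\zeta)=\ve^{-2}R(a,b)\,(a_sb_\zeta-a_\zeta b_s)$ is equal to
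$$m~\doteq~R(a,b)\,\Bigl[p+\ve^2\bigl(p\,K(s^2q)-s^2q\,Kp\bigr)\Bigr].$$
Using (\ref{tay}) with $c=\ve\zeta$, we find the exact identities
$$\begin{array}{rll}
\tau-T&=~\ve^2s^2\Delta,\qquad\quad&\Delta\,\doteq\,\alpha^2g(a,b)-1+\ve s\beta\,h(b,\ve\zeta),\\[2mm]
W(a,b)-W(0,\ve\zeta)&=~\ve s\,\omega,&\omega\,\doteq\,\alpha\,\bfG(a,b)+\ve^2s^2\beta\,\bfH(b,\ve\zeta).
\end{array}$$
As $W(0,\ve\zeta)$ does not depend on $s$, the second one yields $W-\ov\bfw=\ve s\,\bigl(\omega-\langle\omega\rangle_m\bigr)$. The left hand side of (\ref{ab}) is therefore $\ve^3s^2\,\bfF(\ve,p,q)$, where
\begin{equation}\label{F}
\bfF(\ve,p,q)~\doteq~-p\,\Delta\,W_a(a,b)+q\,\bigl(\chi_b(a,b)+TW_b(a,b)\bigr)+2\bigl(\omega-\langle\omega\rangle_m\bigr).
\end{equation}

\step{3} The formula (\ref{F}) involves no division by $\ve$ or by $s$. For $(\ve,p,q)$ close to $(0,1,0)$ in $\R\times\A^2$, the elements $a,b,\ve\zeta$ have small norm and $m$ is close to $R(0)>0$. By Lemma~\ref{l:31}, near this point $\bfF$ is a $\CC^1$ map with values in $\A^2$. When $\ve=0$ we have $\Delta=3\alpha^2-1$, $\omega=\alpha W_a(0)$ and $m=R(0)p$. Hence
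$$\bfF(0,p,q)~=~-\N(p)\,W_a(0)+q\,\bff.$$
By Lemma~\ref{l:32} and (\ref{basis}), at $(0,1,0)$ the map $\bfF$ vanishes and its differential w.r.t.~$(p,q)$ is an isomorphism of $\A^2$. For every small $\ve$, the implicit function theorem thus provides a solution of $\bfF(\ve,p,q)=0$, with $(p,q)\to(1,0)$ as $\ve\to0$. In turn, $\Delta\to2$ and $m\to R(0)$ in $\A$.

Fix $\ve>0$ so small that $p>0$, $m>0$ and $\Delta>1$ for $|s|+|\zeta|<1$. Undoing the dilation, we obtain an analytic solution of (\ref{arc}) which satisfies (\ref{Xp}) and $X_s(0,0)=p(0,0)\,r_1(0)$. \eop

\section{The solution beyond the blow-up time}
\label{s:5}

Let $U\subset V$ be open. A family of Radon measures $\rho_t$ on $\R^2$, with a locally bounded Borel velocity $\bfv$, is a {\it weak solution} of (\ref{SP})--(\ref{ic}) on $[0,t_1]$, with data on $U$, if
\begin{equation}\label{weak}
\int_0^{t_1}\!\!\int(\vp_t+\bfv\cdot\nabla\vp)\binom{1}{\bfv}\,d\rho_t\,dt+\int_U\vp(0,x)\binom{1}{\bfw}\,\bar\rho\,dx~=~0
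\end{equation}
for all $\vp\in\CC^1_c\bigl([0,t_1[\,\times\R^2\bigr)$. Statements about its regularity refer to the region occupied by the gas. As in \cite{BCH2}, the construction is local. Large domains are covered by Remark~\ref{r:51}.

\begin{theorem}\label{t:51}
Let $\bar\rho,\bfw$ be analytic and satisfy {\bf (A1)--(A2)}. Then there exist a neighborhood $U$ of $x_0$, a time $t_1>t_0$, and a weak solution on $[0,t_1]$ with data on $U$, having the following properties.
\begin{itemize}
\item[(i)] For $t<t_0$ the solution is analytic. The $\CC^1$ norm of $\bfv$ blows up as $t\to t_0-$.
\item[(ii)] For $t_0<t\leq t_1$ the solution is analytic outside an embedded curve $\gamma^t=\{y(t,\zeta)\,;~\theta(\zeta)\leq t\}$. This curve carries the positive mass $\eta\,d\zeta$, where
$$\eta(t,\zeta)~=~\sqrt{t-\theta(\zeta)}\cdot\Upsilon(t,\zeta).$$
The functions $y,\Upsilon$ are analytic on a full neighborhood of $(t_0,0)$, with $y_\zeta\not=0$ and $\Upsilon>0$.
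\item[(iii)] At interior points of $\gamma^t$, the states $\rho^\pm,\bfv^\pm$ are analytic up to the curve, and (\ref{RH}) holds with $J^\pm>0$. At the endpoints, where $t=\theta(\zeta)$, one has
\begin{equation}\label{bd}
y\,=\,\Phi^t\bigl(\gamma^*(\zeta)\bigr),\qquad y_t\,=\,\bfw\bigl(\gamma^*(\zeta)\bigr),\qquad\eta\,=\,0.
\end{equation}
\end{itemize}
\end{theorem}

\noindent{\bf Proof. 1.} Assume (\ref{nor}), and let $X$ be given by Lemma~\ref{l:41}. We restrict $X$ to a small open square centered at the origin, on which it is a diffeomorphism and $\mu$, $\partial_sX_1$, $\theta''$ are positive.

By (\ref{arc}), the function $X+T\bfw(X)$ is even in $s$. The same is true of $s^{-1}\int_{-s}^s\mu\,d\sigma$. Both are therefore analytic functions of $(s^2,\zeta)$, hence of $(T,\zeta)$. This defines $y$ and $\Upsilon>0$, analytic near $(t_0,0)$, such that
\begin{equation}\label{ydef}
y(T,\zeta)\,=\,X+T\bfw(X),\qquad s\,\Upsilon(T,\zeta)\,=\,\int_{-s}^s\mu\,d\sigma,\qquad y_t(T,\zeta)\,=\,\ov\bfw.
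\end{equation}
Here the third identity is a restatement of (\ref{arc}). Defining $\eta$ as in (ii) and taking $s=0$, we obtain (\ref{bd}). Differentiating the first identity, with $M\doteq I+TD\bfw(X)$ we find
\begin{equation}\label{MX}
MX_s\,=\,2s\,\bigl(y_t-\bfw(X)\bigr),\qquad\qquad MX_\zeta\,=\,y_\zeta+\theta'(\zeta)\,\bigl(y_t-\bfw(X)\bigr).
\end{equation}
In particular $y_\zeta(t_0,0)=\bff$. Thus $\partial_\zeta y_2>0$ near $(t_0,0)$, and for $t$ close to $t_0$ the curve $\gamma^t$ is a graph over the vertical axis.

\step{2} We now choose $U$ and $t_1$. For $t\in[0,t_0]$ the matrix $D\Phi^t(0)$ is diagonal, with positive second entry. Hence there exist $\delta>0$ and $t_1>t_0$ such that, on the closure of the rectangle $Q\doteq\{|x_1|<\delta,~|x_2|<3\delta\}$, one has $\tau(x)>t_0$ for $x\not=0$, and
\begin{equation}\label{slope}
|\partial_1\Phi_2^t|\,<\,\partial_2\Phi^t_2\,,\qquad1+t\lambda_2\,>\,0\qquad\quad\hbox{for all}~t\in[0,t_1].
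\end{equation}
Define
$$U\,\doteq\,\bigl\{|x_1|<\delta,~|x_2|<\delta\bigr\},\qquad\qquad\Omega_t\,\doteq\,\bigl\{X(s,\zeta)\,;~T(s,\zeta)\leq t\bigr\}.$$
The set $\Omega_t$ will consist of the particles absorbed up to time $t$. It is empty for $t<t_0$, and shrinks to the origin as $t\to t_0+$. After decreasing $t_1$, for $t\leq t_1$ the conclusions of step {\bf 1} apply, $\Omega_t$ is a compact subset of $U$, and $\partial\Omega_t=X(\{T=t\})$. By (\ref{ydef}), $\Phi^t(\partial\Omega_t)=\gamma^t$.

We can also assume that $\tau>t_1$ on the compact set of points in $\ov Q$ which are not in the range of $X$. On the range of $X$ we have $\tau\geq T$, by (\ref{Xp}). Therefore $\tau>t$ on $Q\setminus\Omega_t$, and
\begin{equation}\label{det}
\det D\Phi^t~=~(1-t/\tau)(1+t\lambda_2)~>~0\qquad\hbox{on}~~Q\setminus\Omega_t\,,\quad t\in[0,t_1].
\end{equation}

\step{3} We claim that $\Phi^t$ is one-to-one on $U\setminus\Omega_t$, and maps this set outside $\gamma^t$. It suffices to check this on each level set $\Gamma=\{x\in Q\,;~\Phi_2^t(x)=c\}$ which meets $U$. By (\ref{slope}), $\Gamma$ is a graph over the whole interval $|x_1|<\delta$. Along this graph,
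$$\frac{d}{dx_1}\Phi_1^t~=~\frac{\det D\Phi^t}{\partial_2\Phi_2^t}\,.$$
By (\ref{det}), $\Phi_1^t$ is thus strictly increasing on each component of $\Gamma\setminus\Omega_t$.

If $\Gamma$ does not meet $\Omega_t$, then $\gamma^t=\Phi^t(\partial\Omega_t)$ has no point at height $c$, and we are done. Otherwise $\Gamma$ meets $\partial\Omega_t$, and $\gamma^t$ has exactly one point $y(t,\zeta)$ at height $c$. In this case
$$\Gamma\cap\partial\Omega_t~=~\bigl\{X(-s,\zeta),\,X(s,\zeta)\bigr\},\qquad\quad s=\sqrt{t-\theta(\zeta)}.$$
These points have the same image, so no component of $\Gamma\setminus\Omega_t$ can lie between them. Hence there are just two components. Since $\partial_sX_1>0$, the first one ends at $X(-s,\zeta)$, and is mapped onto a horizontal segment adjacent to $y(t,\zeta)$ on the left. The second starts at $X(s,\zeta)$, and is mapped onto a segment adjacent on the right. This proves the claim. In both cases the image of $\Gamma\setminus\Omega_t$ has no gap, apart from the point on $\gamma^t$. Letting $c$ vary, we see that no vacuum appears near the curve.

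\step{4} For $x\in U$, define the particle trajectories
\begin{equation}\label{Y}
Y(t,x)~\doteq~\left\{\begin{array}{cl}
\Phi^t(x)\quad&\hbox{if}~~x\notin\Omega_t\,,\\[1mm]
y(t,\zeta)\quad&\hbox{if}~~x=X(\sigma,\zeta)\in\Omega_t\,.
\end{array}\right.
\end{equation}
By (\ref{ydef}), the map $Y$ is continuous, and piecewise $\CC^1$ in $t$. Let $\rho_t$ be the push-forward of $\bar\rho\,dx$ under $Y(t,\cdot)$. By steps {\bf 1} and {\bf 3}, a single valued velocity field is obtained by setting
$$\bfv\bigl(t,\Phi^t(x)\bigr)\,\doteq\,\bfw(x)\quad\hbox{for}~x\notin\Omega_t\,,\qquad\qquad\bfv\bigl(t,y(t,\zeta)\bigr)\,\doteq\,y_t(t,\zeta).$$
Along each trajectory we have $Y_t=\bfv(t,Y)$, except possibly at one time.

Outside $\gamma^t$, the density and the velocity are given by (\ref{char}), and are analytic by (\ref{det}). For $t<t_0$, at the origin the matrix $D\bfv=D\bfw\,(I+tD\bfw)^{-1}$ has the eigenvalue $1/(t-t_0)$. This proves (i). The change of variables $x=X(\sigma,\zeta)$ turns $\bar\rho\,dx$ into $\mu\,d\sigma d\zeta$, while (\ref{ydef}) gives
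\begin{equation}\label{int}
\eta\,=\,\int_{-s}^s\mu\,d\sigma,\qquad\quad\eta\,y_t\,=\,\int_{-s}^s\bfw(X)\,\mu\,d\sigma,\qquad\quad s=\sqrt{t-\theta(\zeta)}.
\end{equation}
Hence $\gamma^t$ carries the mass $\eta\,d\zeta$, proving (ii). Moreover, (\ref{int}) implies
$$\int\psi\,\binom{1}{\bfv}\,d\rho_t~=~\int_U\psi\bigl(Y(t,x)\bigr)\binom{1}{\bfw(x)}\,\bar\rho(x)\,dx$$
for every bounded Borel function $\psi$. Take $\psi=\vp_t+\bfv\cdot\nabla\vp$, so that $\psi(Y)=\frac{d}{dt}\vp(t,Y)$. Integrating in time, we obtain (\ref{weak}).

\step{5} It remains to prove (iii) at an interior point, where $s=\sqrt{t-\theta(\zeta)}>0$. By (\ref{Xp}) and (\ref{slope}), one has $\det M>0$ at $(\pm s,\zeta)$. Thus $\Phi^t$ is a local diffeomorphism at $X(\pm s,\zeta)$, mapping $\partial\Omega_t$ to $\gamma^t$. By step {\bf 3}, it maps the exterior of $\Omega_t$ to the right of $\gamma^t$ near $X(s,\zeta)$, and to the left near $X(-s,\zeta)$. The two states are therefore analytic up to the curve, with values
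$$\bfv^\pm\,=\,\bfw(X),\qquad\rho^\pm\,=\,\frac{\bar\rho(X)}{\det M}\qquad\quad\hbox{computed at}~~(\pm s,\zeta).$$
The cross product of the two identities in (\ref{MX}) is
$$\det M\,\det DX~=~2s\,\bigl(y_t-\bfw(X)\bigr)\times y_\zeta\,.$$
Evaluating this at $(\pm s,\zeta)$ and multiplying by $\rho^\pm$, we find
$$J^\pm~=~\frac{\mu(\pm s,\zeta)}{2s}~>~0.$$
The equations (\ref{RH}) now follow by applying $\partial_t=\frac1{2s}\partial_s$ to (\ref{int}). \eop

\begin{remark}\label{r:51}{\rm
On a general open set $V$, the assumptions {\bf (A1)--(A2)} do not prevent distant characteristics from meeting before time $t_0$. Some localization is thus unavoidable. Suppose, however, that $\Phi^t$ is one-to-one on $V$ for $t<t_0$, and that $x_0$ is the only point where $\lambda_1\leq-1/t_0$. Then, with a smaller $t_1>t_0$, one can replace $U$ by any bounded open set $U'\ni x_0$ whose closure lies in $V$.

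To see this, note first that $\Phi^{t_0}$ is one-to-one. Indeed, if $\Phi^{t_0}(x)=\Phi^{t_0}(x')$ with $x\not=x'$ and $x\not=x_0$, the implicit function theorem at $x$ would give a collision at an earlier time. Next, define $Y$ on $U'$ by (\ref{Y}). By compactness, (\ref{det}) holds on $U'\setminus\Omega_t$ for $t_1$ close to $t_0$. If the claim in step {\bf 3} failed at times $t_n\to t_0+$, we would have $Y(t_n,x_n)=Y(t_n,x_n')$ for some $x_n\not=x_n'$, not both in $\Omega_{t_n}$. Along a subsequence, $x_n$ and $x_n'$ would converge to a common limit $\bar x$. This contradicts step {\bf 3} if $\bar x=x_0$, and the inverse function theorem if $\bar x\not=x_0$. Steps {\bf 4} and {\bf 5} are unchanged.

If $V=\R^2$ and $D\bfw\to0$ at infinity, as in \cite{BCH}, then for $t<t_0$ the map $\Phi^t$ is a proper local diffeomorphism, hence automatically one-to-one. In this case one can take $U'=\R^2$, because the above sequences remain bounded. Otherwise, since $\bfw(x)=o(|x|)$, along a subsequence the whole segment joining $x_n$ with $x_n'$ would tend to infinity. But on a segment where $t_n|D\bfw|<1$ the map $\Phi^{t_n}$ is one-to-one.
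}\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} M.~S.~Baouendi and C.~Goulaouic, Singular nonlinear Cauchy problems, {\it J. Differential Equations} {\bf 22} (1976), 268--291.

\bibitem{BCH} A.~Bressan, G.~Chen, and S.~Huang, Generic singularities for 2D pressureless flow, arXiv:2307.11602.

\bibitem{BCH2} A.~Bressan, G.~Chen, and S.~Huang, The initial stages of a generic singularity for a 2D pressureless gas, arXiv:2408.06877.

\bibitem{Cha} M.~Chaperon, On the Cauchy--Kowalevski theorem, {\it Enseign. Math.} {\bf 55} (2009), 359--371.

\bibitem{CEH} G.~Chen, F.~El-Katri, and S.~Huang, Development of singular surfaces and formation of generic singularities in 3D pressureless flows, arXiv:2610.34958.

\bibitem{Der} A.~Dermoune, $d$-dimensional pressureless gas equations, {\it Theory Probab. Appl.} {\bf 49} (2005), 540--545.

\bibitem{ERS} W.~E, Yu.~G.~Rykov, and Ya.~G.~Sinai, Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics, {\it Comm. Math. Phys.} {\bf 177} (1996), 349--380.

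\bibitem{Gar} L.~G{\aa}rding, Une variante de la m\'ethode de majoration de Cauchy, {\it Acta Math.} {\bf 114} (1965), 143--158.

\bibitem{Li} F.~B.~Li, On systems of partial differential equations of Briot--Bouquet type, {\it Bull. Aust. Math. Soc.} {\bf 98} (2018), 122--133.

\bibitem{Rob} J.~W.~Robbin, On the existence theorem for differential equations, {\it Proc. Amer. Math. Soc.} {\bf 19} (1968), 1005--1006.

\bibitem{Ry} Yu.~G.~Rykov, On the nonhamiltonian character of shocks in 2-D pressureless gas, arXiv:math/0105118.

\bibitem{Sever} M.~Sever, An existence theorem in the large for zero-pressure gas dynamics, {\it Differential Integral Equations} {\bf 14} (2001), 1077--1092.

\bibitem{Wag} C.~Wagschal, Le probl\`eme de Goursat non lin\'eaire, {\it J. Math. Pures Appl.} {\bf 58} (1979), 309--337.

\end{thebibliography}
\end{document}
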